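\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Dini}{\mathrm{Dini}}
\newcommand{\WBP}{\mathrm{WBP}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\title{A dyadic proof of the $T1$ theorem under Dini regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

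\begin{abstract}
We give a short dyadic proof of K.~Li's $T1$ theorem for kernels with a Dini
modulus of continuity. It uses neither Fourier analysis nor the $T1$ theorem
for smoother kernels.
\end{abstract}
\maketitle

\section{Introduction}

Size and smoothness of the kernel do not by themselves make a singular
integral operator $T$ bounded on $L^2(\R^d)$. For H\"older continuous kernels,
David and Journ\'e \cite{DJ} found exactly what has to be added: $T$ must have
the weak boundedness property, and $T1$ and $T^*1$ must belong to $\BMO$.

This note deals with the same criterion for rougher kernels. We consider
complex functions $K$, defined off the diagonal of $\R^d\times\R^d$, with
\begin{equation}\label{eq:size}
 |K(x,y)|\le C_K|x-y|^{-d}
\end{equation}
and, whenever $|h|\le\frac12|x-y|$,
\begin{equation}\label{eq:reg}
 |K(x+h,y)-K(x,y)|+|K(y,x+h)-K(y,x)|
 \le\frac1{|x-y|^d}\,\omega\Big(\frac{|h|}{|x-y|}\Big).
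\end{equation}
The modulus $\omega$ is an increasing subadditive function on $[0,1]$ that
vanishes at $0$. The Dini condition asks that
\[
 \norm{\omega}_{\Dini}:=\int_0^1\omega(t)\frac{\ud t}{t}<\infty .
\]

Until recently the criterion was known only under the stronger assumption
$\sum_k\sqrt k\,\omega(2^{-k})<\infty$; see Figiel \cite{Figiel}, Deng, Yan
and Yang \cite{DYY} and, for nondoubling measures, Grau de la Herr\'an and
Hyt\"onen \cite{GH}. Lerner and Ombrosi \cite{LO} asked whether the Dini
condition is enough, and Li \cite[Theorem~1.3]{Li} showed that it is.

\begin{theorem}[Li]\label{thm:main}
Suppose that $T:\mathscr S(\R^d)\to\mathscr S'(\R^d)$ is linear and continuous,
and that its kernel obeys \eqref{eq:size} and \eqref{eq:reg} with
$\norm{\omega}_{\Dini}<\infty$. For $T$ to have a bounded extension to
$L^2(\R^d)$, it is necessary and sufficient that $T$ have the weak boundedness
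property and that $T1,T^*1\in\BMO$. In that case
$\norm{T}_{L^2\to L^2}\le C_dM$, where
\[
 M:=C_K+\norm{\omega}_{\Dini}+C_{\WBP}+\norm{T1}_{\BMO}+\norm{T^*1}_{\BMO}.
\]
\end{theorem}

Li's proof, the only one we know of, writes $T$ as a bounded operator plus a
remainder. The bounded operator is assembled from three families of
Littlewood--Paley pieces. The remainder is shown to have a $C^\infty$ kernel
and to inherit the hypotheses, and is then passed to the theorem of David and
Journ\'e. We shall bound $T$ directly in the Haar basis, using one family of
operators. No smooth remainder has to be constructed or estimated, and the
classical $T1$ theorem comes out as a special case.

The proof is organized around the linear map
\begin{equation}\label{eq:tilde}
 A\longmapsto\wt A:=A-\Pi_{A1}-\Pi_{A^*1}^*-\sum_{n\in\Z}D_nAD_n .
\end{equation}
Here $\Pi_b$ is the dyadic paraproduct, $E_n$ is the dyadic averaging operator
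at scale $2^{-n}$, and $D_n=E_n-E_{n-1}$. When $A=T$, the hypotheses of
Theorem~\ref{thm:main} control the three subtracted terms. To control what is
left, we cut $K$ along a Whitney decomposition into pieces $T_j$ living where
$|x-y|\simeq2^{-j}$, and apply \eqref{eq:tilde} to each piece. The following
estimate needs no cancellation at all.

\begin{theorem}\label{thm:pieces}
If $K$ obeys \eqref{eq:size} and \eqref{eq:reg} with
$\norm{\omega}_{\Dini}<\infty$, then the operators $T_j$ defined in
Section~\ref{sec:whitney} satisfy
\[
 \sum_{j\in\Z}|\pair{\wt{T_j}f}{g}|
 \le C_d(C_K+\norm{\omega}_{\Dini})\norm f_2\norm g_2,
 \qquad f,g\in L^2(\R^d).
\]
\end{theorem}

Two essential ideas are taken from \cite{Li}. One is to correct each
single-scale piece by its own paraproducts. The other is to sum the corrected
pieces over windows of doubling length; our Proposition~\ref{prop:sum} is a
martingale version of \cite[Proposition~2.9]{Li}. Such lacunary groupings also
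occur in work on rough singular integrals, for instance \cite{HRT}. Subtracting
two paraproducts goes back to \cite{DJ}, and Haar expansions of the resulting
operator are used in \cite{Figiel,AY,GH}. The Whitney decomposition is the one
familiar from the fast multipole method \cite{GR}.

What shortens the argument is that \eqref{eq:tilde} obeys two exact identities
(Lemma~\ref{lem:tilde}). The first says that it commutes with
$A\mapsto E_nAE_n$. Thus $\wt{T_j}$ is small at fine scales simply because $K$
is close to its dyadic averages. The second expresses $\wt{T_j}$ through
differences $u(y)-u(x)$, which makes it small at coarse scales. Together they
show that, up to an error of about $\omega(2^{-N})+C_K2^{-N/2}$, the operator
$\wt{T_j}$ involves only the $2N$ generations nearest to $j$. These windows
overlap $2N$ times. Letting $N$ run through the powers of two, we are left with
$\sum_q2^q\omega(2^{-2^q})$, the Cauchy condensation of the Dini series.

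Section~\ref{sec:prelim} fixes the notation and collects the tools.
Both theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $\norm A$ for the operator norm on $L^2(\R^d)$. The pairing
$\pair fg=\int fg$ is bilinear, and $A^*$ denotes the transpose. Constants
implied by $\lesssim$ depend only on $d$. Cubes have sides parallel to the axes,
$\lambda Q$ is the concentric dilate of $Q$, and $Q^*=3\sqrt d\,Q$.

\subsection{Classical singular integral theory}
That $K$ is the kernel of $T$ means that
$\pair{Tf}g=\iint K(x,y)f(y)g(x)\ud y\ud x$ for disjointly supported
$f,g\in C_c^\infty$. A \emph{bump} adapted to $Q$ is a smooth function $\phi$
supported in $Q$ with $|\partial^\alpha\phi|\le\ell(Q)^{-|\alpha|}$ for
$|\alpha|\le d+2$. The weak boundedness property is the inequality
$|\pair{T\phi}\psi|\le C_{\WBP}|Q|$ for all cubes $Q$ and all bumps $\phi,\psi$
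adapted to $Q$.

Let $u$ be bounded and vanish outside $Q$, and write
$Tu(x)=\int K(x,y)u(y)\ud y$ for $x\notin\overline Q$. We shall use the standard
estimates
\begin{align}
 \int_{Q^*\setminus Q}|Tu|&\lesssim C_K\norm u_\infty|Q|,\label{eq:near}\\
 \int_{\R^d\setminus Q^*}|Tu|&\lesssim\norm\omega_{\Dini}\norm u_1
 \qquad\text{if }\int u=0,\label{eq:far}
\end{align}
which hold for $T^*$ too. For \eqref{eq:near}, integrate the bound
\[
 \int_{Q^*\setminus Q}|x-y|^{-d}\ud x
 \lesssim1+\log\frac{\ell(Q)}{\operatorname{dist}(y,\partial Q)}
\]
over $y\in Q$. For \eqref{eq:far}, subtract $K(x,c)$ from $K(x,y)$, where $c$ is
the centre of $Q$, and use \eqref{eq:reg}.

For $\psi\in C_c^\infty$ with mean zero, one defines
\[
 \pair{T1}\psi=\lim_{r\to\infty}\pair{T\chi_r}\psi,
\]
where $\chi_r\in C_c^\infty$, $0\le\chi_r\le1$ and $\chi_r=1$ on $B(0,r)$. By
\eqref{eq:far}, the limit exists and does not depend on the choice of $\chi_r$.
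The condition $T1\in\BMO$ means that this functional is given by a function $b$
with $\norm b_{\BMO}=\sup_Q|Q|^{-1}\int_Q|b-b_Q|<\infty$, where $b_Q$ is the
average of $b$ over $Q$.

\subsection{Dyadic operators}
Let $\calD_n$ be the set of half-open dyadic cubes of side $2^{-n}$. The operator
$E_n$ replaces a function by its average on each of them, and
$D_n=E_n-E_{n-1}$. The $D_n$ are mutually orthogonal projections whose sum is the
identity of $L^2$. Each dyadic cube $I$ carries $2^d-1$ real Haar functions $h$.
They have mean zero, are constant on the children of $I$, and satisfy
$|h|=|I|^{-1/2}\one_I$. Those with $I\in\calD_{n-1}$ form an orthonormal basis of
the range of $D_n$.

The dyadic paraproduct is $\Pi_bf=\sum_n(D_nb)(E_{n-1}f)$. Its $n$th term lies in
the range of $D_n$, so
\begin{equation}\label{eq:paraform}
 \pair{\Pi_bf}g=\sum_n\pair b{(E_{n-1}f)D_ng}
\end{equation}
when only finitely many $D_ng$ are nonzero. We need the classical bound
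\begin{equation}\label{eq:para}
 \norm{\Pi_b}\lesssim\norm b_{\BMO}\le2\norm b_\infty .
\end{equation}
To recall its proof, put $\alpha_I=\int_I|D_nb|^2$ for $I\in\calD_{n-1}$. The
John--Nirenberg inequality gives
$\sum_{I\subset J}\alpha_I=\int_J|b-b_J|^2\lesssim\norm b_{\BMO}^2|J|$ for every
dyadic $J$. The dyadic Carleson embedding theorem then bounds
$\norm{\Pi_bf}_2^2=\sum_I\alpha_I|f_I|^2$ by $C_d\norm b_{\BMO}^2\norm f_2^2$.

For an integral operator $A$ with kernel $A(x,y)$, let
\[
 \norm A_S=\max\Big\{\sup_x\int|A(x,y)|\ud y,\ \sup_y\int|A(x,y)|\ud x\Big\}.
\]
This quantity dominates $\norm{A1}_\infty$, $\norm{A^*1}_\infty$ and, by Schur's
test, $\norm A$. When it is finite, we define $\wt A$ by \eqref{eq:tilde} and set
\[
 \delta_Au(x)=Au(x)-u(x)A1(x)=\int A(x,y)\big(u(y)-u(x)\big)\ud y .
\]
Note that $(\wt A)^*=\wt{A^*}$.

\begin{lemma}\label{lem:tilde}
If $\norm A_S<\infty$, then $\norm{\wt A}\lesssim\norm A_S$. For every $n$ we have
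\begin{equation}\label{eq:fine}
 E_n\wt AE_n=\wt{E_nAE_n}
\end{equation}
and, for $u,g\in L^2$ with $u=D_nu$,
\begin{equation}\label{eq:coarse}
 \pair{\wt Au}g=\pair{\delta_Au}{g-E_ng}+\pair u{\delta_{A^*}E_{n-1}g}.
\end{equation}
\end{lemma}

\begin{proof}
The norm bound follows from \eqref{eq:para} and
$\norm{\sum_nD_nAD_n}\le\norm A$. Identity \eqref{eq:fine} holds term by term in
\eqref{eq:tilde}, because $(E_nAE_n)1=E_n(A1)$, $E_n\Pi_bE_n=\Pi_{E_nb}$, and
$E_n$ commutes with every $D_m$.

It suffices to check \eqref{eq:coarse} when $g=D_mg$ for some $m$. By
\eqref{eq:paraform}, $\pair{\Pi_{A1}u}g$ equals $\pair{uA1}g$ if $m>n$ and is zero
otherwise. Likewise $\pair u{\Pi_{A^*1}g}$ equals $\pair u{gA^*1}$ if $m<n$ and is
zero otherwise. The last term of \eqref{eq:tilde} contributes only if $m=n$, and
then it cancels $\pair{Au}g$. So both sides of \eqref{eq:coarse} equal
$\pair{\delta_Au}g$, $0$ or $\pair u{\delta_{A^*}g}$ according as $m>n$, $m=n$ or
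$m<n$.
\end{proof}

We shall sum over scales by means of the next proposition. For $j\in\Z$ and
$N\ge0$, put $B_{j,N}=E_{j+N}-E_{j-N}$; in particular $B_{j,0}=0$.

\begin{proposition}\label{prop:sum}
Let $(a_N)_{N\ge0}$ be nonincreasing and summable, and let $F_j$ be operators on
$L^2$ with $\norm{F_j-B_{j,N}F_jB_{j,N}}\le a_N$ for all $j\in\Z$ and $N\ge0$. Then
\[
 \sum_j|\pair{F_jf}g|\le16\Big(\sum_{N\ge0}a_N\Big)\norm f_2\norm g_2 .
\]
\end{proposition}

\begin{proof}
For $N=1,2,4,\dots$, let $N'=\lfloor N/2\rfloor$ and
\[
 G_{j,N}=B_{j,N}F_jB_{j,N}-B_{j,N'}F_jB_{j,N'} .
\]
Then $\norm{G_{j,N}}\le2a_{N'}$ and $G_{j,N}=B_{j,N}G_{j,N}B_{j,N}$, and the sum of
the $G_{j,N}$ over these $N$ telescopes to $F_j$. Each $D_n$ occurs in $B_{j,N}$ for
exactly $2N$ values of $j$, so $\sum_j\norm{B_{j,N}f}_2^2=2N\norm f_2^2$. By the
Cauchy--Schwarz inequality,
\[
 \sum_j|\pair{G_{j,N}f}g|
 \le2a_{N'}\sum_j\norm{B_{j,N}f}_2\norm{B_{j,N}g}_2
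 \le4Na_{N'}\norm f_2\norm g_2 .
\]
The constants add up to $4a_0+8\sum_{q\ge0}2^qa_{2^q}\le16\sum_{N\ge0}a_N$.
\end{proof}

\subsection{Whitney decomposition of the kernel}\label{sec:whitney}
Let $\Omega_j=\bigcup_{I\in\calD_j}I\times3I$. These sets are symmetric in $x$ and
$y$, they decrease as $j$ increases, and
\[
 \{|x-y|\le2^{-j}\}\subset\Omega_j\subset\{|x-y|\le2\sqrt d\,2^{-j}\}.
\]
Hence the sets $W_j=\Omega_{j-1}\setminus\Omega_j$ partition the complement of the
diagonal. Each $W_j$ is a union of products $I\times J$ with $I,J\in\calD_j$, and
\begin{equation}\label{eq:W}
 2^{-j}<|x-y|\le4\sqrt d\,2^{-j}\qquad\text{on }W_j .
\end{equation}
We let $T_j$ be the integral operator with kernel $K_j=K\one_{W_j}$. By
\eqref{eq:size} and \eqref{eq:W}, $\norm{T_j}_S\lesssim C_K$.

\section{Proof of the main results}\label{sec:proof}

Theorem~\ref{thm:pieces} rests on two estimates, one for each identity in
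Lemma~\ref{lem:tilde}.

\begin{lemma}\label{lem:local}
For $j\in\Z$ and $N\ge0$,
\begin{align}
 \norm{\wt{T_j}-E_{j+N}\wt{T_j}E_{j+N}}
   &\lesssim\omega(2^{-N})+C_K2^{-N},\label{eq:high}\\
 \norm{\wt{T_j}E_{j-N}}+\norm{E_{j-N}\wt{T_j}}
   &\lesssim C_K2^{-N/2}.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
By linearity and Lemma~\ref{lem:tilde}, the left side of \eqref{eq:high} is
\[
 \lesssim\norm{T_j-E_{j+N}T_jE_{j+N}}_S .
\]
The kernel of $E_{j+N}T_jE_{j+N}$ is obtained by averaging $K_j$ over the products
$I\times J$ with $I,J\in\calD_{j+N}$. Each such product lies inside $W_j$ or is
disjoint from it. In the first case, the oscillation of $K$ on $I\times J$ is
\[
 \lesssim2^{jd}\big(\omega(2^{-N})+C_K2^{-N}\big).
\]
Indeed, if $\sqrt d\,2^{-N}\le\frac12$, we apply \eqref{eq:reg} in each variable and
use $\omega(\sqrt d\,2^{-N})\le d\,\omega(2^{-N})$; otherwise we apply
\eqref{eq:size}. Integrating over the range \eqref{eq:W} gives \eqref{eq:high}.

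For \eqref{eq:low}, let $n\le j$, and let $u\in L^2$ be constant on the cubes of
$\calD_n$. Denote by $\Gamma$ the set of points within distance $4\sqrt d\,2^{-j}$ of
the boundary of some cube of $\calD_n$. Since $|\Gamma\cap I|\lesssim2^{n-j}|I|$ for
$I\in\calD_n$, the function $v=|u|\one_\Gamma$ satisfies
$\norm v_2\lesssim2^{(n-j)/2}\norm u_2$. If $(x,y)\in W_j$ and $u(x)\ne u(y)$, then
$x$ and $y$ lie in different cubes of $\calD_n$, and so both belong to $\Gamma$.
Therefore $|u(y)-u(x)|\le v(y)+v(x)$ on $W_j$, and Schur's test gives
\[
 \norm{\delta_{T_j}u}_2+\norm{\delta_{T_j^*}u}_2
 \le4\norm{T_j}_S\norm v_2\lesssim C_K2^{(n-j)/2}\norm u_2 .
\]
Inserting this in both terms of \eqref{eq:coarse}, we obtain
$\norm{\wt{T_j}D_n}\lesssim C_K2^{(n-j)/2}$. Summing over $n\le j-N$ bounds the first
term of \eqref{eq:low}. The second follows by transposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
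For any operator $F$,
\[
 F-B_{j,N}FB_{j,N}=(F-E_{j+N}FE_{j+N})+E_{j-N}FE_{j+N}+B_{j,N}FE_{j-N}.
\]
By Lemma~\ref{lem:local}, Proposition~\ref{prop:sum} therefore applies to
$F_j=\wt{T_j}$ with
\[
 a_N=C_d\big(\omega(2^{-N})+C_K2^{-N/2}\big).
\]
Since $\omega(2^{-N})\le2\omega(t)$ for $2^{-N-1}\le t\le2^{-N}$, we have
$\sum_Na_N\lesssim C_K+\norm\omega_{\Dini}$.
\end{proof}

The rest of the argument is standard. As $T$ is not defined on Haar functions, we
first mollify it. Fix an even function $\varphi\ge0$ in $C_c^\infty(B(0,1))$ with
integral $1$. For $\eps>0$, let $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$ and
$\Phi f=\varphi_\eps*f$. The form $\pair{Tf}g$ is separately continuous on the
Fr\'echet space $\mathscr S$, hence jointly continuous. So on bounded compactly
supported functions, $U=\Phi T\Phi$ is the integral operator with the smooth kernel
\[
 L(x,y)=\pair{T\varphi_\eps(\cdot-y)}{\varphi_\eps(\cdot-x)} .
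\]

\begin{lemma}\label{lem:mollify}
Suppose that $T$ is as in Theorem~\ref{thm:main}, with $M<\infty$. The following
statements hold uniformly in $\eps$.
\begin{enumerate}
\item[(a)] $|L(x,y)|\lesssim M(\eps+|x-y|)^{-d}$, and $L$ obeys \eqref{eq:reg} with
the modulus $C_d(\omega(t)+Mt)$, whose Dini norm is $\lesssim M$.
\item[(b)] $U$ has the weak boundedness property with constant $\lesssim M$.
\item[(c)] There are functions $b,b'$ with $\BMO$ norms at most $M$ such that
\[
 \int U^*u=\pair bu,\qquad\int Uu=\pair{b'}u
\]
for every bounded, compactly supported $u$ with mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $|x-y|\le12\eps$, weak boundedness gives
$|L|+\eps|\nabla L|\lesssim M\eps^{-d}$. For $|x-y|\ge4\eps$, the value $L(x,y)$ is
the average of $K(x+z,y+z')$ against $\varphi_\eps(z)\varphi_\eps(z')$, and here
$|z-z'|\le\frac12|x-y|$. This proves the size bound. Now let
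$t=|h|/|x-y|\le\frac12$. We claim that
\[
 |L(x+h,y)-L(x,y)|\lesssim(\omega(t)+Mt)|x-y|^{-d}.
\]
If $t>\frac14$, use the size bound. If $|x-y|\le8\eps$, use the gradient bound. In
the remaining case, average \eqref{eq:reg} and use $\omega(2t)\le2\omega(t)$. The
other variable is symmetric.

(b) If $\ell(Q)\ge\eps$, then $\Phi$ takes bumps adapted to $Q$ to bounded multiples
of bumps adapted to $3Q$. If $\ell(Q)<\eps$, use $|L|\lesssim M\eps^{-d}$.

(c) By (a) and \eqref{eq:far}, $U^*u$ is integrable. Taking
$\chi_r=\Phi\one_{B(0,r+\eps)}$ in the definition of $T1$, we find
\[
 \int U^*u=\lim_{r\to\infty}\pair{T\chi_r}{\Phi u}=\pair{T1}{\Phi u}.
\]
So we may take $b=\Phi(T1)$, and likewise $b'=\Phi(T^*1)$. These are averages of
translates, so their $\BMO$ norms are at most $M$.
\end{proof}

In particular, \eqref{eq:near} and \eqref{eq:far} hold for $U$ and $U^*$ with
constants $\lesssim M$. We next bound the diagonal term of \eqref{eq:tilde}. By a
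\emph{Haar polynomial} we mean a finite linear combination of Haar functions.

\begin{lemma}\label{lem:diag}
Under the assumptions of Lemma~\ref{lem:mollify}, Haar polynomials $f,g$ satisfy
\[
 \sum_n|\pair{UD_nf}{D_ng}|\lesssim M\norm f_2\norm g_2 .
\]
\end{lemma}

\begin{proof}
Given a cube $Q$, choose bounded multiples $\eta,\psi$ of bumps adapted to $2Q$ such
that $\eta=1$ on $Q$, $\psi$ is supported in $Q$, and $\int\psi=|Q|$. Then
$u=\one_Q-\psi$ has mean zero, and Lemma~\ref{lem:mollify}(c) gives
\[
 \pair{U\one_Q}{\one_Q}
 =\pair{U\eta}\psi-\pair{\eta-\one_Q}{U^*\psi}+\pair bu-\int_{\R^d\setminus Q}U^*u .
\]
Each term is $O(M|Q|)$: the first by weak boundedness, the second by \eqref{eq:near},
the third by the $\BMO$ bound, and the last by \eqref{eq:near} and \eqref{eq:far}.

Let $h$ be a Haar function on $I\in\calD_{n-1}$. If $h'$ is also a Haar function on
$I$, we split both functions over the children of $I$. The bound just proved and
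\eqref{eq:near} then give $|\pair{Uh}{h'}|\lesssim M$. The sum of $|\pair{Uh}{h'}|$
over the Haar functions $h'$ on all other cubes of $\calD_{n-1}$ is
\[
 \lesssim|I|^{-1/2}\int_{\R^d\setminus I}|Uh|\lesssim M,
\]
by \eqref{eq:near} and \eqref{eq:far}. The same bounds hold for $U^*$. Schur's test
for matrices now yields $|\pair{UD_nf}{D_ng}|\lesssim M\norm{D_nf}_2\norm{D_ng}_2$,
and we sum over $n$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Let $U_j$ and $V_k$ be the operators with kernels $L\one_{W_j}$
and $L\one_{\Omega_k}$. Since $L$ is bounded, $V_k=\sum_{j>k}U_j$ with convergence in
$\norm\cdot_S$. Hence $\wt{V_k}=\sum_{j>k}\wt{U_j}$ by Lemma~\ref{lem:tilde}, and
Theorem~\ref{thm:pieces}, applied to $L$, shows that $\norm{\wt{V_k}}\lesssim M$ for
every $k$. For Haar polynomials $f,g$, this says that
\begin{equation}\label{eq:final}
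\begin{split}
 \Big|\pair{V_kf}g-\pair{\Pi_{V_k1}f}g-\pair f{\Pi_{V_k^*1}g}
   -\sum_n\pair{V_kD_nf}{D_ng}\Big|\qquad&\\
 \lesssim M\norm f_2\norm g_2 .&
\end{split}
\end{equation}

Let $k\to-\infty$. In the first and last terms, $V_k$ may eventually be replaced by
$U$, because only finitely many compactly supported functions are involved. For the
other two terms, let $h$ be a Haar function on $I$, and let $I_k\in\calD_k$ be the
ancestor of $I$. The cubes $3I_k$ increase to $\R^d$, so
\[
 \pair{V_k1}h=\int_{3I_k}U^*h\longrightarrow\int U^*h=\pair bh .
\]
Since $\sum_n(E_{n-1}f)D_ng$ is a Haar polynomial, \eqref{eq:paraform} shows that
$\pair{\Pi_{V_k1}f}g\to\pair{\Pi_bf}g$. In the same way,
$\pair f{\Pi_{V_k^*1}g}\to\pair f{\Pi_{b'}g}$. From \eqref{eq:final}, \eqref{eq:para}
and Lemma~\ref{lem:diag} we conclude that
\[
 |\pair{Uf}g|\lesssim M\norm f_2\norm g_2 .
\]

By Lemma~\ref{lem:mollify}(a), $U$ and $U^*$ take bounded compactly supported
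functions into $L^2$. We may therefore approximate in $L^2$, first in $f$ and then in
$g$, to extend this inequality to $f,g\in C_c^\infty$. For such functions,
$\pair{Uf}g=\pair{T\Phi f}{\Phi g}\to\pair{Tf}g$ as $\eps\to0$. As $C_c^\infty$ is
dense in $\mathscr S$ and in $L^2$, the operator $T$ extends to $L^2$ with
$\norm T\lesssim M$.

\emph{Necessity.} If $T$ is bounded, then $C_{\WBP}\le\norm T$ by the Cauchy--Schwarz
inequality. Let $\psi\in C_c^\infty$ have mean zero and be supported in $Q$. Using the
$L^2$ bound on $Q^*$ and \eqref{eq:far} outside it, we get
\[
 |\pair{T1}\psi|\le\norm{T^*\psi}_1
 \lesssim(\norm T+\norm\omega_{\Dini})|Q|^{1/2}\norm\psi_2 .
\]
By the Riesz representation theorem, $T1$ is given on $Q$ by a function whose $L^2(Q)$
norm is $\lesssim(\norm T+\norm\omega_{\Dini})|Q|^{1/2}$. This function is unique up to
an additive constant, so the representatives on different cubes patch together to a
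function in $\BMO$. The same applies to $T^*1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY}
P. Auscher and Q.~X. Yang,
\emph{BCR algorithm and the $T(b)$ theorem},
Publ. Mat. \textbf{53} (2009), 179--196.

\bibitem{DJ}
G. David and J.-L. Journ\'e,
\emph{A boundedness criterion for generalized Calder\'on--Zygmund operators},
Ann. of Math. (2) \textbf{120} (1984), 371--397.

\bibitem{DYY}
D. Deng, L. Yan and Q. Yang,
\emph{Blocking analysis and $T(1)$ theorem},
Sci. China Ser. A \textbf{41} (1998), 801--808.

\bibitem{Figiel}
T. Figiel,
\emph{Singular integral operators: a martingale approach},
in \emph{Geometry of Banach Spaces} (Strobl, 1989),
London Math. Soc. Lecture Note Ser., vol.~158,
Cambridge Univ. Press, 1990, pp.~95--110.

\bibitem{GH}
A. Grau de la Herr\'an and T. Hyt\"onen,
\emph{Dyadic representation and boundedness of nonhomogeneous
Calder\'on--Zygmund operators with mild kernel regularity},
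Michigan Math. J. \textbf{67} (2018), 757--786.

\bibitem{GR}
L. Greengard and V. Rokhlin,
\emph{A fast algorithm for particle simulations},
J. Comput. Phys. \textbf{73} (1987), 325--348.

\bibitem{HRT}
T.~P. Hyt\"onen, L. Roncal and O. Tapiola,
\emph{Quantitative weighted estimates for rough homogeneous singular integrals},
Israel J. Math. \textbf{218} (2017), 133--164.

\bibitem{LO}
A.~K. Lerner and S. Ombrosi,
\emph{Some remarks on the pointwise sparse domination},
J. Geom. Anal. \textbf{30} (2020), 1011--1027.

\bibitem{Li}
K. Li,
\emph{The $T1$ theorem under Dini regularity},
preprint (2026), arXiv:2611.30870.

\end{thebibliography}
\end{document}
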